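\documentclass[12pt,oneside,reqno,fleqn]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand\cff{{\mathcal F}}
\newcommand\cgg{{\mathcal G}}
\newcommand\chh{{\mathcal H}}
\newcommand\E{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand{\1}{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[John--Nirenberg inequality by one stopping time]{The quantitative
John--Nirenberg inequality by one stopping time and one integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

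\begin{abstract}
L\^e proved in 2022 that the supremum of a process of bounded mean oscillation
has an exponential moment of order $\lambda$ when $\lambda\kappa<1/11$, where
$\kappa$ is the mean oscillation at small time scales, and he gave corresponding
bounds for all integer moments. We prove his theorem directly from the
definition, with one first passage time and one integration over its level. No
good-$\lambda$ inequality, iteration over levels or energy inequality is needed.
A small modification replaces $1/11$ by $\log2$, which we show to be optimal.
\end{abstract}
\maketitle

\section{Introduction}

John and Nirenberg \cite{JN61} discovered that a function whose mean
oscillations over cubes are bounded is locally exponentially integrable. Their
theorem has a counterpart for stochastic processes, due to Stroock and Varadhan
\cite{SV06} for continuous paths and to Geiss \cite{Gei05} for paths with jumps,
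in which stopping times take the place of cubes.

Throughout, $(\Omega,\cgg,\{\cff_t\}_{t\ge0},\PP)$ satisfies the usual
conditions and $\tau>0$ is a finite horizon. We write $\E_S$ and $\PP_S$ for
expectation and probability given $\cff_S$, and $\|\cdot\|_\infty$ for the
$L^\infty(\Omega)$ norm.

\begin{definition}
A real adapted process $(V_t)_{t\in[0,\tau]}$ whose paths are right continuous
with left limits (RCLL) has \emph{bounded mean oscillation} (BMO) if
$\|\E_S|V_T-V_{S-}|\|_\infty$ is bounded uniformly over stopping times
$S\le T\le\tau$. Here $V_{0-}=V_0$.
\end{definition}

The quantity to be estimated is
\[
  V^*_{s,t}=\sup_{s\le u\le t}|V_u-V_s|.
\]
The main result of L\^e \cite[Theorem 2.3]{Le22a}, restated as
Theorem~\ref{thm.JN} below, bounds its moments and gives an explicit range of
exponential integrability. His proof first shows that the running supremum is
itself BMO. This uses Garsia's upcrossing lemma, a bound on the jumps and a
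passage from deterministic times to stopping times. The energy inequality for
increasing processes is then applied. A second proof, which allows weights and
has $e^3$ in place of $11$ in the exponential range, is given in
\cite[Theorem 1.3]{Le22b}. It derives a good-$\lambda$ inequality, extracts each
moment from it and sums the exponential series.

The shortest earlier route that we know is the classical one for martingales,
recalled for instance in the introduction of \cite{HMW22}. If $\rho$ bounds the
mean oscillation, two passage times and Chebyshev's inequality give
\begin{equation}\label{eq.twolevel}
  \beta\,\PP_s(V^*_{s,t}>\alpha+\beta)\le\rho\,\PP_s(V^*_{s,t}>\alpha),
  \qquad\alpha,\beta>0.
\end{equation}
One chooses the step $\beta=e\rho$, iterates along an arithmetic progression of
levels, extends the resulting bound to the levels in between and integrates the
tail. Together with a partition of the time interval, this also yields L\^e's
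theorem. All three arguments compare two levels.

This note makes two contributions.

\textbf{I.} We prove the theorem with a single level, and without passing
through a tail bound or a moment recursion. The idea is as follows. If
$|V_\cdot-V_s|$ crosses a level $x$, the BMO condition says that its terminal
value is close to $x$ on average. But every level below $V^*_{s,t}$ is crossed,
and no number is close to all of these levels at once. Integrated against
$e^x\,dx$, the two observations give an upper and a lower bound for the same
quantity, and comparing them is the John--Nirenberg inequality.

\textbf{II.} The same argument gives the optimal exponential range: L\^e's
constant $11$ can be lowered to $1/\log2$ and no further. To our knowledge this
constant is new. It cannot be reached from \eqref{eq.twolevel}, see
Remark~\ref{rmk.twolevel}.

\textit{Further literature.} Integrating an inequality over the level of a
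passage time is an old device. It proves Doob's $L^p$ inequality and the
Garsia--Neveu lemma \cite{Gar73,Nev75}, and the latter is the closest precedent
for our argument. There the process is increasing, so its terminal value is its
supremum. Our addition is to keep the \emph{absolute} distance between the
terminal value and the level. The minimizing property of the median then
eliminates the terminal value, and monotonicity is no longer needed. The
partition of the time interval at the end of the proof is taken from
\cite{Le22a}, where it is credited to Portenko \cite{Por90}. Sharp constants for
other notions of oscillation were found by Korenovskii \cite{Kor90} and Lerner
\cite{Ler13} for functions on an interval, and by Os\c{e}kowski \cite{Ose15} for
martingales with the quadratic BMO norm.

Section~\ref{sec.bmo} contains the whole proof of L\^e's theorem. The other two
sections are supplements: Section~\ref{sec.sharp} determines the optimal
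exponential constant, and Section~\ref{sec.vmo} records a consequence for
vanishing mean oscillation.

\section{BMO processes}\label{sec.bmo}

Following \cite{Le22a}, for a BMO process $V$ and $0\le s\le t\le\tau$ we put
\begin{align*}
  \rho_{s,t}(V)&=\sup_{s\le S\le T\le t}\|\E_S|V_T-V_{S-}|\|_\infty,\\
  \kappa_{s,t}(V)&=\lim_{h\downarrow0}\
     \sup_{s\le u\le v\le t,\ v-u\le h}\rho_{u,v}(V),
\end{align*}
where $S,T$ are stopping times and $u,v$ are deterministic. We write
$x^-=\max(-x,0)$ and agree that $1/0=\infty$.

\begin{theorem}[John--Nirenberg inequality, \cite{Le22a}]\label{thm.JN}
For every BMO process $V$ and every $r\in[0,\tau]$,
\begin{align}
  \|\E_r(V^*_{r,\tau})^p\|_\infty&\le p!\,(11\rho_{r,\tau}(V))^p
    &&\text{for all integers }p\ge1,\label{JN.p}\\
  \|\E_re^{\lambda V^*_{r,\tau}}\|_\infty&<\infty
    &&\text{for all }\lambda<(11\kappa_{r,\tau}(V))^{-1}.\label{JN.exp}
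\end{align}
\end{theorem}

The two observations of the introduction are the next two propositions.

\begin{proposition}\label{prop.level}
Let $V$ be BMO and $0\le s\le t\le\tau$. Put $Y=|V_t-V_s|$, $M=V^*_{s,t}$ and
$c=2\rho_{s,t}(V)$. Then
\begin{equation}\label{eq.level}
  \E_s\big(|Y-x|\1_{(M>x)}\big)\le c\,\PP_s(M>x)+x^-
  \quad\text{for every }x\in\R.
\end{equation}
\end{proposition}

\begin{proof}
Let $Z_u=|V_u-V_s|$ and consider the stopping time
\[
  S=t\wedge\inf\{u\in[s,t]:Z_u>x\}.
\]
The event $\{M>x\}$ says that the infimum is at most $t$, so it belongs to
$\cff_S$. On this event, either $S>s$ and $Z_{S-}\le x\le Z_S$, or $S=s$ and
$x\le0$. In both cases the triangle inequality gives
\begin{equation}\label{eq.triangle}
  |Z_t-x|\le|V_t-V_{S-}|+|V_S-V_{S-}|+x^-.
\end{equation}
By definition, each of the first two terms on the right has conditional
expectation at most $\rho_{s,t}(V)$ given $\cff_S$. Multiply by $\1_{(M>x)}$ and
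apply $\E_s\E_S$.
\end{proof}

\begin{proposition}\label{prop.median}
If real random variables $Y,M$ satisfy \eqref{eq.level} with a constant
$c\in[0,\log2)$, then $\E_se^M\le(\log2-c)^{-1}$.
\end{proposition}

\begin{proof}
The measure $e^x\,dx$ on $(-\infty,m)$ has equal mass on the two sides of
$a=m-\log2$. Hence, for every $y\in\R$,
\begin{align*}
  \int_{-\infty}^m|y-x|e^x\,dx
  &\ge\int_{-\infty}^m(x-y)\sgn(x-a)e^x\,dx\\
  &=(m-1)e^m-2(a-1)e^a=e^m\log2.
\end{align*}
Take $y=Y$ and $m=M\wedge N$, where $N>0$ is a constant. Integrating
\eqref{eq.level} against $e^x\,dx$ over $(-\infty,N)$, we get by Tonelli's
theorem
\[
  (\log2)\,\E_se^{M\wedge N}
  \le\E_s\int_{-\infty}^{M\wedge N}|Y-x|e^x\,dx
  \le c\,\E_se^{M\wedge N}+1.
\]
All terms are finite. Rearrange and let $N\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.JN}}]
Only $\lambda>0$ needs to be considered. Since $\log2-2/11>1/2$, the two
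propositions applied to $\lambda V$ give
\begin{equation}\label{eq.two}
  \E_se^{\lambda V^*_{s,t}}\le2
  \quad\text{whenever}\quad 11\lambda\rho_{s,t}(V)\le1.
\end{equation}
As $z^p/p!\le e^z-1$ for $z\ge0$, it follows that
$\E_r(V^*_{r,\tau})^p\le p!\,\lambda^{-p}$ whenever
$11\lambda\rho_{r,\tau}(V)\le1$. This is \eqref{JN.p}.

If $11\lambda\kappa_{r,\tau}(V)<1$, then \eqref{eq.two} holds on each interval
of a sufficiently fine partition $r=t_0\le\dots\le t_n=\tau$. We have
$V^*_{r,\tau}\le\sum_{k=1}^nV^*_{t_{k-1},t_k}$, so conditioning successively at
$t_{n-1},\dots,t_0$ gives $\E_re^{\lambda V^*_{r,\tau}}\le2^n$. This is
\eqref{JN.exp}.
\end{proof}

\section{The optimal exponential constant}\label{sec.sharp}

The factor $2$ in Proposition~\ref{prop.level} comes from estimating the jump at
$S$ separately. Convexity removes it.

\begin{theorem}\label{thm.sharp}
Let $V$ be BMO, $0\le s\le t\le\tau$ and $\lambda>0$. Then
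\begin{align}
  \|\E_se^{\lambda V^*_{s,t}}\|_\infty&\le\frac1{\log2-\lambda\rho_{s,t}(V)}
    &&\text{if }\lambda\rho_{s,t}(V)<\log2,\label{sharp.rho}\\
  \|\E_se^{\lambda V^*_{s,t}}\|_\infty&<\infty
    &&\text{if }\lambda\kappa_{s,t}(V)<\log2.\label{sharp.kappa}
\end{align}
Moreover, \eqref{JN.p} and \eqref{eq.two} hold with $6$ in place of $11$.
\end{theorem}

\begin{remark}\label{rmk.twolevel}
The tail $\alpha\mapsto e^{-\alpha/(e\rho)}$ satisfies \eqref{eq.twolevel},
because $\beta e^{-\beta/(e\rho)}\le\rho$ for all $\beta>0$. Thus
\eqref{eq.twolevel} alone gives no exponential moment beyond the range
$\lambda\rho<1/e$. In contrast, Example~\ref{ex.sharp} shows that neither range
in Theorem~\ref{thm.sharp} can be enlarged, even by its endpoint. We make no
claim of optimality for the constant $6$ in the moment bound.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.sharp}}]
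We show that \eqref{eq.level} holds with $c=\rho_{s,t}(V)$. Keep the notation
from the proof of Proposition~\ref{prop.level} and put $S_n=(S+1/n)\wedge t$. On
$\{S<t\}$ we have $V_{S_n-}\to V_S$, and on $\{S=t\}$ we have $V_t-V_S=0$. By
Fatou's lemma (compare \cite[Remark 1.2]{Le22a}),
\[
  \E_S|V_t-V_S|\le\liminf_n\E_S\E_{S_n}|V_t-V_{S_n-}|\le\rho_{s,t}(V).
\]
Define $\theta=(Z_S-x)/(Z_S-Z_{S-})$ on $\{M>x,\ S>s,\ Z_S>Z_{S-}\}$ and
$\theta=0$ elsewhere. Then $\theta$ is $\cff_S$-measurable with values in
$[0,1]$, and $x=\theta Z_{S-}+(1-\theta)Z_S$ on $\{M>x,\ S>s\}$. On $\{M>x\}$ we
may therefore replace \eqref{eq.triangle} by
\[
  |Z_t-x|\le\theta|V_t-V_{S-}|+(1-\theta)|V_t-V_S|+x^-.
\]
Conditioning as before proves the claim.

Proposition~\ref{prop.median}, applied to $\lambda V$, now gives
\eqref{sharp.rho}. If $\lambda\kappa_{s,t}(V)<\log2$, then \eqref{sharp.rho}
applies on each interval of a fine partition of $[s,t]$, and successive
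conditioning gives \eqref{sharp.kappa}. The last assertion follows as in
Section~\ref{sec.bmo}, since $\log2-1/6>1/2$.
\end{proof}

The proof of Proposition~\ref{prop.median} suggests an extremal process. It
should climb to an exponentially distributed height and finish $\log2$ below it.

\begin{example}\label{ex.sharp}
We construct a BMO process with
\[
  \kappa_{0,\tau}(V)=\rho_{0,\tau}(V)=\log2
  \quad\text{and}\quad \E_0e^{V^*_{0,\tau}}=\infty.
\]
Let $\Omega=(0,\infty)$ carry the Lebesgue $\sigma$-field $\cgg$ and the measure
$e^{-\omega}d\omega$, and let $\xi(\omega)=\omega$. For $u\in[0,\infty]$, let
$\chh_u$ consist of the events whose indicator is a.s.\ constant on $\{\xi>u\}$.
This filtration is complete and right continuous, and $\chh_0$ is trivial. The
process
\[
  X_u=u\1_{(u<\xi)}+(\xi-\log2)\1_{(u\ge\xi)},\qquad u\in[0,\infty],
\]
is adapted, RCLL and constant from time $\xi$ on.

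For an $\chh$-stopping time $S$, put
\[
  u(S)=\inf\{v\in[0,\infty]:S\le v\text{ a.s.\ on }\{\xi>v\}\}.
\]
If $v<u(S)$, then $S>v$ a.s.\ on $\{\xi>v\}$, because $\{S\le v\}\in\chh_v$.
Hence, almost surely, $S=u(S)$ on $\{\xi>u(S)\}$ and $S\ge\xi$ on
$\{\xi\le u(S)\}$.

Let $S\le T$ be stopping times. On $\{\xi\le u(S)\}$ we have
$|X_T-X_{S-}|\le\log2$. If $u(S)<\infty$, the complementary event is an atom of
$\chh_S$, on which $\xi-u(S)$ is again standard exponential. On that atom, with
$h=u(T)-u(S)\in[0,\infty]$,
\[
  \E\big(|X_T-X_{S-}|\,\big|\,\chh_S\big)
  =g(h):=he^{-h}+\int_0^h|y-\log2|e^{-y}\,dy,
\]
where $g(\infty)$ is understood as a limit. Since
$g'(h)=e^{-h}(1-h+|h-\log2|)>0$, we get $g(h)\le g(\infty)=\log2$.

Now take an increasing homeomorphism $\ell:[0,\tau]\to[0,\infty]$ and set
$V_t=X_{\ell(t)}$ and $\cff_t=\chh_{\ell(t\wedge\tau)}$. We have shown that
$\kappa_{0,\tau}(V)\le\rho_{0,\tau}(V)\le\log2$. On the other hand
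$V^*_{0,\tau}\ge\xi$, so $\E_0e^{V^*_{0,\tau}}=\infty$. By \eqref{sharp.kappa}
with $\lambda=1$, this forces $\kappa_{0,\tau}(V)\ge\log2$.
\end{example}

\section{VMO processes}\label{sec.vmo}

A BMO process has \emph{vanishing mean oscillation} (VMO) when
$\kappa_{0,\tau}(V)=0$. In that case \eqref{JN.exp} holds for every $\lambda$.
For a H\"older modulus we obtain the estimate used in
\cite[Theorem 4.1]{Le22a} for rough stochastic differential equations, with $6$
in place of $22$.

\begin{corollary}
Let $V$ be BMO with $\rho_{s,t}(V)\le K(t-s)^\alpha$ for all $s\le t$, where
$K>0$ and $\alpha\in(0,1]$. Then, for all $r\in[0,\tau]$ and $\lambda>0$,
\[
  \|\E_re^{\lambda V^*_{r,\tau}}\|_\infty\le2^{1+(6K\lambda)^{1/\alpha}\tau}.
\]
\end{corollary}

\begin{proof}
Divide $[r,\tau]$ into $n=\lceil(6K\lambda)^{1/\alpha}\tau\rceil$ equal
intervals. Each such interval $[s,t]$ satisfies $6\lambda\rho_{s,t}(V)\le1$, so
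$\E_se^{\lambda V^*_{s,t}}\le2$ by Theorem~\ref{thm.sharp}. Successive
conditioning gives the bound $2^n$.
\end{proof}

\begin{thebibliography}{HMW22}

\bibitem[Gar73]{Gar73}
A.~M. Garsia, \emph{Martingale inequalities: Seminar notes on recent progress},
W.~A. Benjamin, 1973.

\bibitem[Gei05]{Gei05}
S.~Geiss, Weighted BMO and discrete time hedging within the Black--Scholes
model, \emph{Probab. Theory Related Fields} 132 (2005), 13--38.

\bibitem[HMW22]{HMW22}
G.~Hong, C.~Ma and Y.~Wang, John--Nirenberg inequalities for noncommutative
column BMO and Lipschitz martingales, arXiv:2201.10219, 2022.

\bibitem[JN61]{JN61}
F.~John and L.~Nirenberg, On functions of bounded mean oscillation,
\emph{Comm. Pure Appl. Math.} 14 (1961), 415--426.

\bibitem[Kor90]{Kor90}
A.~A. Korenovskii, The connection between mean oscillations and exact exponents
of summability of functions, \emph{Mat. Sb.} 181 (1990), 1721--1727.

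\bibitem[L\^e22a]{Le22a}
K.~L\^e, Quantitative John--Nirenberg inequality for stochastic processes of
bounded mean oscillation, arXiv:2210.15736, 2022.

\bibitem[L\^e22b]{Le22b}
K.~L\^e, Maximal inequalities and weighted BMO processes, arXiv:2211.15550,
2022.

\bibitem[Ler13]{Ler13}
A.~K. Lerner, The John--Nirenberg inequality with sharp constants,
\emph{C. R. Math. Acad. Sci. Paris} 351 (2013), 463--466.

\bibitem[Nev75]{Nev75}
J.~Neveu, \emph{Discrete-parameter martingales}, North-Holland, 1975.

\bibitem[Ose15]{Ose15}
A.~Os\c{e}kowski, Sharp maximal estimates for BMO martingales,
\emph{Osaka J. Math.} 52 (2015), 1125--1142.

\bibitem[Por90]{Por90}
N.~I. Portenko, \emph{Generalized diffusion processes}, American Mathematical
Society, 1990.

\bibitem[SV06]{SV06}
D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional diffusion
processes}, Classics in Mathematics, Springer, 2006.

\end{thebibliography}
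\end{document}
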